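\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Finer asymptotics for Pad\'e interpolation by $F$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} An $F$-polynomial is a linear combination of dilations of an entire function $F$. Coman and Poletsky expressed the $m$-th root asymptotics of the least norm $t_m$ of Pad\'e interpolation by $F$-polynomials with $m$ frequencies in a compact set $K$ through the transfinite diameter $d(K)$. We find the next term: $t_m^{-1}=m^{3/2+o(1)}(e\,d(K)/m)^m$ for every non-polar $K$ with finitely many components. No regularity of the components is assumed.
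\par When $K$ is bounded by finitely many smooth curves we determine $t_m$ up to a factor $1+o(1)$. The answer contains a Bessel function and an almost periodic factor. We also relax the assumption on $F$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

\par Approximation of holomorphic functions by sums of dilations of one entire function goes back to Gelfond \cite{Ge}. Coman and Poletsky \cite{CP} constructed such sums by Pad\'e interpolation and asked how small their coefficients can be made by a good choice of frequencies. This paper sharpens their answer.

\par Let $F(z)=\sum a_nz^n$ be entire and $F_n=n!\,a_n$. Our standing assumption is that for some constant $B$
\begin{equation}\label{e:F}
0<|F_{n+1}|\le B|F_n|,\qquad n\ge0.
\end{equation}
This is weaker than the assumption of \cite{CP}, which is that $|F_n|\ge1$ and $\sup|F_n|<\infty$.

\par For an $m$-tuple $q=(q_1,\dots,q_m)$ of distinct points, let $\mathcal F_q$ be the space of $F$-polynomials $f(z)=\sum c_iF(q_iz)$, with the norm $\|f\|_\infty=\max|c_i|$. Let $\|\cdot\|_\Delta$ be the uniform norm on the closed unit disk $\Delta$. For $\varphi$ in the disk algebra, $T_{F,q}\varphi$ is the element of $\mathcal F_q$ that has the same first $m$ Taylor coefficients as $\varphi$. Put
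$$t(q)=\sup_{\|\varphi\|_\Delta\le1}\|T_{F,q}\varphi\|_\infty,\qquad \varepsilon(q)=\min\{\|f\|_\Delta:\,f\in\mathcal F_q,\ \|f\|_\infty=1\}.$$
For a compact set $K\subset\mathbb C$ let $t_m=\inf t(q)$ and $\varepsilon_m=\sup\varepsilon(q)$, where $q$ runs over $K^m$. The main theorem of \cite{CP} (Theorem 4.1 there) states that, under their assumption on $F$, the sequence $t_m\varepsilon_m\ge1$ is bounded and
\begin{equation}\label{e:CP}
\varepsilon_m=e^{o(m)}\left(\frac{e\,d(K)}{m}\right)^m
\end{equation}
when the transfinite diameter $d(K)$ is positive.

\par Some condition on $K$ is needed in order to say more. The Cantor sets of Goncharov and Hatino\u glu \cite{GH} show that the factor $e^{o(m)}$ in (\ref{e:CP}) can exceed any given subexponential sequence (see Section \ref{S:prelim}). If $K$ has finitely many components, the estimates in \cite{CP} and Andrievskii's bound for Chebyshev polynomials \cite{A} place this factor between constant multiples of $m^{1/2}$ and $m^{3/2}\log m$.

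\par Our main result, Theorem \ref{T:main}, shows that the exponent is always $3/2$. Let
$$\Lambda_m=\frac{m\,|F_{m-1}|\,d(K)^{m-1}}{(m-1)!}\,.$$
For every non-polar compact set with finitely many components, and in particular for every non-degenerate continuum, we prove that
$$e^{-C(\log m)^{6/7}}\Lambda_m\le t_m^{-1}\le\varepsilon_m\le C(\log m)\,\Lambda_m .$$

\par The new inequality is the first one. It amounts to finding $m$ points of $K$ for which \emph{each} of the products $\prod_{j\ne i}|q_i-q_j|$ is at least $m^{1-o(1)}d(K)^{m-1}$. For the Fekete points of a continuum, Pommerenke \cite{P} showed that the \emph{geometric mean} of these products lies between $m\,d(K)^{m-1}$ and $Cm(\log m)\,d(K)^{m-1}$. For the smallest product, the argument of \cite{CP} gives only the norm of the Chebyshev polynomial. That bound is too small by a factor $m^{1-o(1)}$, so even exact asymptotics of Chebyshev norms, as in \cite{W,BERW}, do not close the gap.

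\par We next consider asymptotic equalities. Suppose that $F_{n+1}/F_n\to\kappa$; for $F(z)=e^z$ we have $\kappa=1$. Let $\mu$ be the equilibrium measure of $K$ and $b_K=\int z\,d\mu$. Corollary \ref{C:red} states that for every non-polar $K$
$$\lim_{m\to\infty}t_m\varepsilon_m=I_0(|\kappa b_K|),\qquad I_0(x)=\frac1{2\pi}\int_0^{2\pi}e^{x\cos\theta}\,d\theta .$$
If $K$ consists of $p$ smoothly bounded Jordan domains $K_j$, Theorem \ref{T:smooth} gives
$$\varepsilon_m\sim\Theta\big(m\mu(K_1),\dots,m\mu(K_{p-1})\big)\,\Lambda_m .$$
Here $\Theta$ is a positive continuous periodic function, and $\Theta=1$ when $p=1$. It comes from an extremal problem similar to Widom's \cite{W}, but for functions without zeros.

\par We do not know whether the factor $e^{-C(\log m)^{6/7}}$ can be replaced by a constant for every continuum.

\section{Preliminaries}\label{S:prelim}

\par We write $D(x,r)$ for open disks, $U^\sigma(z)=\int\log|z-w|\,d\sigma(w)$ for potentials, and $\ell(Q)$ for the side of a square $Q$. Dyadic squares are half-open.

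\subsection{Products of distances}
For $q\in K^m$ let
$$P(z)=\prod_{i=1}^m(z-q_i),\qquad\gamma(q)=\min_i|P'(q_i)|,\qquad\Gamma_m=\Gamma_m(K)=\max_{q\in K^m}\gamma(q).$$
Let $\tau_n^n\ge d(K)^n$ be the least uniform norm on $K$ of a monic polynomial of degree $n$. Then
\begin{equation}\label{e:tau}
\tau_{m-1}^{m-1}\le\Gamma_m\le m\,\tau_{m-1}^{m-1}.
\end{equation}
The first inequality is obtained in \cite{CP} from Fekete points. The second holds because $\sum_i Q(q_i)/P'(q_i)=1$ for every monic $Q$ of degree $m-1$.

\par By \cite[Theorem 4.4]{GH}, $\tau_n^n/d(K)^n$ can exceed any prescribed subexponential sequence on a non-polar Cantor set. On the other hand, \cite[Theorem 1]{A} states that
\begin{equation}\label{e:An}
\tau_n^n=O\big(d(K)^n\log n\big)
\end{equation}
if $K$ is a finite union of disjoint non-degenerate continua. Finitely many isolated points do not affect (\ref{e:An}), since one can place zeros at them.

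\par We will also use the following fact from the proof of \cite[Proposition 4.2]{CP}. If $K$ is non-polar and $\gamma(q)^{1/m}\to d(K)$ along a sequence of tuples $q\in K^m$, then $\frac1m\sum\delta_{q_i}\to\mu$ weakly.

\subsection{The Green function}
In this subsection $d(K)=1$, and $K$ has finitely many components, none of them a point. Positive constants $C,c$ depend only on $K$, and are absolute if $K$ is connected. The Green function $g=U^\mu$ is continuous and non-negative, and it vanishes on $K$. Put
$$g^*(x,r)=\max_{|z-x|\le r}g(z),\qquad\rho_s(z)=\dist(z,\{g\ge s\}).$$
The function $\rho_s$ is $1$-Lipschitz, and $g^*(x,\rho_s(x))=s$ for $x\in K$.

\par We use Beurling's estimate \cite[Ch. III]{GM} in the following form. Let $u\le1$ be subharmonic in $D(x,R)$, with $u\le0$ on a continuum joining $x$ to the boundary. Then $u(z)\le C(|z-x|/R)^{1/2}$.

\par The next lemma is standard in nature. The gradient integral in its proof is familiar from \cite{JW}.

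\begin{Lemma}\label{L:green} Let $x\in K$, $0<r\le R\le10\diam K$ and $0<s\le1$. Then:

(a) $g^*(x,r)\le C\sqrt{r/R}\;g^*(x,R)$ and $\mu(D(x,r))\le C\sqrt{r/R}\;\mu(D(x,R))$;

(b) $\mu(D(x,\rho_s(x)/2))\le Cs$ and $\mu(D(x,2\rho_s(x)))\ge cs$;

(c) $\int\log\rho_s\,d\mu\le\log s+C$.
\end{Lemma}

\begin{proof} The first part of (a) is Beurling's estimate. The mean of $g$ on $\partial D(x,R)$ is $J(R)=\int_0^R\mu(D(x,r))\,dr/r$, and $g^*(x,R/2)/3\le J(R)\le g^*(x,R)$. Hence $J(\theta R)\le J(R)/2$ for a small constant $\theta$, and so $J(R)\le2\log(1/\theta)\,\mu(D(x,R))$. It follows that
$$c\,g^*(x,R/2)\le\mu(D(x,R))\le C\,g^*(x,2R).$$
This gives the rest of (a), and (b).

\par Let $\mu_s$ be the harmonic measure of $\{g>s\}$ at $\infty$. The function $\log|\nabla g|+g$ is subharmonic in $\{g>0\}$ and tends to $0$ at $\infty$, so $\int\log|\nabla g|\,d\mu_s\ge-s$. Harnack's inequality gives $|\nabla g(a)|\le2s/\dist(a,K)$ when $g(a)=s$. Thus
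$$\int\log\dist(a,K)\,d\mu_s(a)\le\log s+C.$$
Let $\omega_a$ be the harmonic measure of $\{g>0\}$ at $a$. By Beurling's estimate it gives mass at most $C(\dist(a,K)/R)^{1/2}$ to the complement of $D(a,R)$. Since $\rho_s(x)\le|x-a|$, we get $\int\log\rho_s\,d\omega_a\le\log\dist(a,K)+C$. Now (c) follows from $\mu=\int\omega_a\,d\mu_s(a)$.
\end{proof}

\subsection{A rounding lemma}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put $\chi_{z,R}(w)=\chi(|w-z|/R)$. The proof below combines the iterated rounding of Beck and Fiala \cite{BF} with the matching of moments used in the atomization of Riesz measures \cite{Y}.

\begin{Lemma}\label{L:round} Let $\lambda_i$ be finitely many probability measures on $\mathbb C$ and let $p_i,w_i\in[0,1]$. Suppose that the indices are divided into classes, on each of which $w_i$ is constant and $\sum p_i$ is an integer. Suppose that the supports in each class form a set of diameter at most $r$, and that a disk of radius $r$ meets at most $n$ of these sets. Finally, suppose either that the $\lambda_i$ are Dirac masses at distinct points, or that every class has two elements. Then there are $p_i'\in\{0,1\}$, with the same sum as the $p_i$ on each class, such that for all $z$ and $R$
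$$\Big|\sum_iw_i(p_i'-p_i)\int\chi_{z,R}\,d\lambda_i\Big|\le Cn\min(1,r/R),$$
where $C$ is absolute.
\end{Lemma}

\begin{proof} We alter the $p_i$ gradually. Call $i$ free if currently $0<p_i<1$; only free indices will be altered. If a set of free indices outnumbers a set of linear forms, we can move these $p_i$ inside $[0,1]$, without changing the forms, until one of them is no longer free. The forms we preserve are the class sums and the ten real moments of degree at most $3$ of $\sum w_ip_i\lambda_i$.

\par We process the dyadic squares $Q$ in order of increasing side $\ell$. If $\ell\le r$ and the $\lambda_i$ are Dirac masses, we alter the indices located in $Q$ until at most $n+10$ of them are free. For classes with two elements we skip these steps. If $\ell>r$, we attach each class to the square containing a fixed point of its support, and alter the classes attached to $Q$ until they have at most $20$ free indices. This is possible because a class with a free index has at least two. The process is stationary for large $\ell$, and we then round the remaining indices arbitrarily, keeping the class sums.

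\par The step at $Q$ involves $O(n)$ indices. It changes $\sum w_ip_i\lambda_i$ by a measure on $3Q$ which annihilates cubic polynomials and has mass zero on each class. By Taylor's formula, the integral of $\chi_{z,R}$ changes by at most $Cn(\ell/R)^4\min(1,r/\ell)$. For $\ell\le R$ only $O((R/\ell)^2)$ squares matter. So the steps with $\ell\le R$ contribute at most $Cn\min(1,r/R)$ in total.

\par Consider the situation after these steps. If $R\le2r$, then $O(n)$ free indices have supports meeting $D(z,R)$. If $R>2r$, then $O(1)$ free indices belong to classes meeting $D(z,R)$, and $\chi_{z,R}$ oscillates by $O(r/R)$ on each class. In both cases all later changes together contribute at most $Cn\min(1,r/R)$.
\end{proof}

\section{Norms of the interpolation operators}\label{S:Pade}

\par The first part of the next theorem extends the argument of \cite[Theorem 3.2]{CP} to the class (\ref{e:F}). The second part identifies the constants.

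\begin{Theorem}\label{T:norm} Let $q$ be an $m$-tuple of distinct points with $|q_i|\le M$. Then
$$e^{-BM}|a_{m-1}|\gamma(q)\le t(q)^{-1}\le\varepsilon(q)\le e^{BM}|a_{m-1}|\gamma(q).$$
If $F_{n+1}/F_n\to\kappa$ and $\beta=\frac\kappa m\sum q_i$, then as $m\to\infty$, uniformly in $q$,
$$\varepsilon(q)\sim|a_{m-1}|\gamma(q),\qquad t(q)\sim\frac{I_0(|\beta|)}{|a_{m-1}|\gamma(q)}\,.$$
\end{Theorem}

\begin{proof} Put $n=m-1$ and let $[\varphi]_l$ be the $l$-th Taylor coefficient of $\varphi$. Let $e_k$ and $h_k$ be the elementary and the complete symmetric polynomials, and let $q^i$ be $q$ with $q_i$ omitted. Define
\begin{gather*}
E_i(z)=\sum_{k=0}^ne_k(q^i)\frac{a_n}{a_{n-k}}(-z)^k,\qquad
\widetilde E_l(z)=\sum_{k=0}^me_k(q)\frac{a_l}{a_{l-k}}(-z)^k\quad(l>n),\\
H_l(z)=\sum_{k=0}^\infty h_k(q_1,\dots,q_{l+1})\frac{a_{l+k}}{a_l}z^k\quad(l\le n).
\end{gather*}
They have three properties.

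(i) The coefficients of $T_{F,q}\varphi$ satisfy $a_nP'(q_i)c_i=[\varphi E_i]_n$. To see this, combine the equations $\sum_jc_jq_j^k=[\varphi]_k/a_k$, $k\le n$, using the coefficients of $P(\zeta)/(\zeta-q_i)$.

(ii) If $f\in\mathcal F_q$ and $l>n$, then $[f\widetilde E_l]_l=a_l\sum c_iq_i^{l-m}P(q_i)=0$.

(iii) $a_lz^lH_l(z)$ is the divided difference of $\zeta\mapsto F(\zeta z)$ at $q_1,\dots,q_{l+1}$, so it lies in $\mathcal F_q$. For $l=n$ its coefficients are $1/P'(q_i)$.

\par Counting monomials and using (\ref{e:F}), we see that the $k$-th coefficient of each series is at most $(BM)^k/k!$ in modulus. So (i) gives the first inequality of the theorem and (iii) gives the last. The middle one holds because $T_{F,q}$ is the identity on $\mathcal F_q$.

\par Assume now that $F_{n+1}/F_n\to\kappa$. For fixed $k$ and $l-n$, the numbers $k!\,e_k$ and $k!\,h_k$ above equal $(\sum q_j)^k+O(m^{k-1})$, and the ratios of Taylor coefficients equal $(\kappa^k+o(1))m^{-k}$. Hence, uniformly on $\Delta$ and in $q$ and $i$,
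$$E_i=e^{-\beta z}+o(1),\qquad\widetilde E_l=e^{-\beta z}+o(1),\qquad H_l=e^{\beta z}+o(1).$$
The functional $\varphi\mapsto[\varphi e^{-\beta z}]_n$ has norm at most the mean of $|e^{-\beta z}|$ on the unit circle, which is $I_0(|\beta|)$. This bound is nearly attained by $z^n$ times a Fej\'er mean of $e^{i\,{\rm Im}(\beta z)}$ of large fixed order. By (i) we obtain the formula for $t(q)$.

\par Let $G$ be the Taylor polynomial of $e^{\beta z}$ of a large fixed degree. By (i) and (ii), for $f\in\mathcal F_q$,
$$a_nP'(q_i)c_i=\frac1{2\pi}\int_{|z|=1}f\,e^{-\beta z}\,\overline{z^nG}\,|dz|+o(\|f\|_\Delta).$$
As $|e^{-\beta z}G|$ is arbitrarily close to $1$, we get $\varepsilon(q)\ge(1-o(1))|a_n|\gamma(q)$. Now let $G$ be the Taylor polynomial of $e^{-\beta z}$ instead. By (iii) some $f\in\mathcal F_q$ equals $z^ne^{\beta z}\overline G+o(1)$ on the circle. Then $\|f\|_\Delta$ is close to $1$, and $a_nP'(q_i)c_i=1+o(1)$ by (i). This proves the reverse inequality.
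\end{proof}

\begin{Corollary}\label{C:red} If $K$ is non-polar and $F_{n+1}/F_n\to\kappa$, then $\varepsilon_m\sim|a_{m-1}|\Gamma_m$ and $t_m\varepsilon_m\to I_0(|\kappa b_K|)$.
\end{Corollary}

\begin{proof} By Theorem \ref{T:norm}, only tuples with $\gamma(q)\ge c\Gamma_m$ matter for $t_m$. They are asymptotically distributed according to $\mu$, so $\beta\to\kappa b_K$.
\end{proof}

\section{Sets with finitely many components}\label{S:main}

\par We now state the main result.

\begin{Theorem}\label{T:main} Let $K$ be a non-polar compact set with finitely many components. There is a constant $C=C(K)$, absolute if $K$ is connected, such that
\begin{equation}\label{e:main}
\Gamma_m(K)\ge e^{-C(\log m)^{6/7}}\,m\,d(K)^{m-1},\qquad m\ge2.
\end{equation}
Consequently, with $C'=C'(K,B)$,
$$e^{-C'(\log m)^{6/7}}\Lambda_m\le t_m^{-1}\le\varepsilon_m\le C'(\log m)\,\Lambda_m .$$
In particular, if $|F_n|\ge1$ and $\sup|F_n|<\infty$, then both $\varepsilon_m$ and $t_m^{-1}$ equal $m^{3/2+o(1)}(e\,d(K)/m)^m$.
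\end{Theorem}

\par The idea of the proof is as follows. If $m$ points with local spacing about $\rho$ imitate a measure $\sigma$, then $\log|P'|\approx U^\sigma-\log\rho$ at these points. So we want $U^\sigma-\log\rho$ to be constant, and Lemma \ref{L:green}(c) shows that the constant is then about $\log m$. On an irregular set the error of discretization can be large. We bound it in advance by a function with a small $\mu$-average, and add that function to the external field defining $\sigma$. To make the average small we first discard the parts of $K$ which have little mass and lie close to much heavier parts.

\begin{proof} The consequences follow from (\ref{e:main}), (\ref{e:tau}), (\ref{e:An}), Theorem \ref{T:norm} and Stirling's formula. To prove (\ref{e:main}) we delete the isolated points of $K$ and normalize $d(K)=1$. By (\ref{e:tau}) we may assume that $m$ is large. Put
$$L=\log m,\qquad A=L^{1/7},\qquad A'=L^{1/6},\qquad H=e^{\sqrt L}.$$

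\medskip
\noindent{\it Step 1. Two levels of $g$.} For $s_0\in[1/m,H/m]$ put $s=L^5s_0$. Among the dyadic squares with $m^{-3}\le\ell(Q)\le m$, call $Q$ \emph{critical} if $s_0\le\sup_Qg\le2s$. The sum of $\mu(A'Q)$ over all squares of these sizes is at most $CA'^2L$, where $A'Q$ is the concentric dilate. A given square is critical only when $\log s_0$ lies in an interval of length $\log(2L^5)$, while $\log s_0$ ranges over an interval of length $\sqrt L$. So we can fix $s_0$ such that
\begin{equation}\label{e:crit}
\sum_{Q\ \rm critical}\mu(A'Q)\le CL^{5/6}\log L.
\end{equation}
Write $\rho_0=\rho_{s_0}$, $\rho=\rho_s$ and $N=ms$, so that $L^5\le N\le L^5H$. By Lemma \ref{L:green}(a), on $K$ we have
\begin{equation}\label{e:rho}
cm^{-2}\le\rho_0\le\rho\le C,\qquad\rho\le CL^{10}\rho_0 .
\end{equation}
In particular only $O(L)$ dyadic scales occur below.

\medskip
\noindent{\it Step 2. A subset $K'$ of $K$.} Call $x\in K$ \emph{good} if $\mu(D(x,A'\rho_0(x)))\le H^2s_0$. If $x$ is not good, this disk contains a point $y\in K$ with $\rho_0(y)\le\rho_0(x)/2$. Otherwise, by Lemma \ref{L:green}(b), its mass would be at most $CA'^2s_0$. Iterating, we find a good point within $2A'\rho_0(x)$ of any $x\in K$.

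\par Let $I(y)$ be the component of $y$ in $K\cap\overline{D(y,\rho_0(y)/4)}$. Its diameter is at least $c\rho_0(y)$. Let $K'$ be the closure of the union of the $I(y)$ over all good $y$. Every $x\in K'$ lies in a continuum contained in $K'$ of diameter at least $c\rho_0(x)$, and satisfies
\begin{equation}\label{e:good}
\mu(D(x,A'\rho_0(x)/2))\le H^2s_0 .
\end{equation}
In particular the Green function $\widetilde g$ of $K'$, extended by zero, is continuous. With $X=K\setminus K'$ we claim that
\begin{equation}\label{e:Kp}
\mu(X)\le L^2H^{-2},\qquad0\le\widetilde g-g\le\frac s{2L}\,.
\end{equation}

\par For dyadic $r$ let $X_r=\{x\in X:\,r\le\rho_0(x)<2r\}$, and let $\{x_j\}$ be a maximal $r/2$-separated subset of $X_r$. Since $x_j$ is not good,
$$\mu(D(x_j,r/2))\le Cs_0\le CH^{-2}\mu(D(x_j,2A'r)).$$
The larger disks overlap at most $CA'^2$ times. So $\mu(X_r)\le CA'^2H^{-2}$, which gives the first claim. We also see that $\mu(X_r\cap D)\le CA'^2s_0$ for any disk $D$ of radius $10A'r$.

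\par The function $\widetilde g-g$ is the Green potential of $\mu|_X$ in $\overline{\mathbb C}\setminus K'$. Write it as $\sum v_r$, where $v_r$ is the Green potential of $\mu|_{X_r}$, extended by zero to $K'$. The $v_r$ are continuous, being lower semicontinuous with a continuous sum. If $X_r\neq\emptyset$, then $v_r$ attains its maximum $M_r$ at a point $x\in\overline{X_r}$. Let $D=D(x,10A'r)$ and let $w$ be the Green potential in $D$ of $\mu|_{X_r\cap D}$. Treating the disk $D(x,m^{-2})$ by Lemma \ref{L:green}(a), we get
$$w(x)\le CLA'^2s_0+C/m\le CLA'^2s_0.$$
The disk $D(x,5A'r)$ contains a continuum $I(y)\subset K'$ of capacity at least $cm^{-2}$. Its harmonic measure at $x$ in $D$ is at least $c/L$, by comparison with the Green potential in $D$ of its equilibrium measure. The function $v_r-w$ is subharmonic and at most $M_r$ in $D$, and it is non-positive on $I(y)$. Hence $M_r-w(x)\le(1-c/L)M_r$, that is, $M_r\le CL^2A'^2s_0$. Summing over $r$ gives $\widetilde g-g\le CL^{10/3}s_0$, and (\ref{e:Kp}) follows.

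\medskip
\noindent{\it Step 3. The external field.} Consider the maximal dyadic squares $S$ with $10\diam S\le\dist(S,\{g\ge s\})$, and call those which meet $K'$ \emph{cells}. On a cell $S$ we have $14\ell(S)\le\rho\le33\ell(S)$. Likewise, among the maximal dyadic squares $W$ with $10\diam W\le\dist(W,K)$, let $\mathcal W$ consist of those which meet $\{g=s\}$. They are critical by Harnack's inequality, and two of them that touch have comparable sides.

\par For each $W\in\mathcal W$ choose $y_W\in K$ such that
\begin{equation}\label{e:anchor}
\dist(y_W,W)+\rho(y_W)\le C\ell(W),\qquad\rho\ge\rho(y_W)/2\ \text{ on }K\cap D(y_W,4\rho(y_W)).
\end{equation}
To find it, start at a point of $K$ nearest to $W$, and move to a point violating the second condition as long as there is one. Each move at least halves $\rho$. For a cell $S$ put $y_S=y_W$, where $W$ contains a point of $\{g=s\}$ nearest to $S$. Then $\ell(W)\le C\ell(S)$, so $\dist(y_S,S)+\rho(y_S)\le C\ell(S)$.

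\par The set $\{g=s\}$ consists of Jordan curves, no more numerous than the components of $K$. Select one $W\in\mathcal W$ on each curve. Let $\mathcal A$ be the list consisting of all pairs $(y_W,\ell(W))$, all pairs $(y_S,\ell(S))$, and the pairs $(y_W,1)$ for the selected $W$. We claim that
\begin{equation}\label{e:sum}
\sum_{(y,r)\in\mathcal A}\mu(D(y,Ar))\le CL^{5/6}\log L .
\end{equation}
The pairs of the first kind are covered by (\ref{e:crit}), since $A=o(A')$. There are $O(1)$ pairs of the third kind. For a cell $S$, pick $x\in S\cap K'$ and distinguish two cases.

\par Suppose that $\rho_0(x)\le\rho(x)/2$. Let $Q$ be the dyadic square of side $\ell(S)$ containing a point of $\{g=s_0\}$ nearest to $x$. Then $Q\subset D(x,\rho(x))$, so $Q$ is critical. Also $D(y_S,A\ell(S))\subset A'Q$, and each $Q$ arises from $O(1)$ cells. So (\ref{e:crit}) applies again.

\par Suppose that $\rho_0(x)>\rho(x)/2$, and let $z\in K\cap D(y_S,A\ell(S))$. Then $\mu(D(z,\ell(S)))\le H^2s$ by (\ref{e:good}), so $\ell(S)\le CH^4\rho(z)$ by Lemma \ref{L:green}(a),(b). Also $\rho(z)\le CA\ell(S)$. For a given $z$ this leaves $O(\sqrt L)$ sizes, and $O(A^2)$ cells of each size. These cells therefore contribute at most $CA^2\sqrt L$, and (\ref{e:sum}) is proved.

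\par Define
$$\Psi(z)=\sum_{(y,r)\in\mathcal A}\log^+\frac{Ar}{|z-y|+\rho(y)}\,,\qquad V=\log\rho+(\log L)^2\,\Psi .$$
At any point at most $CA^2L$ terms of $\Psi$ are non-zero. Each term is at most $CL$ and has gradient at most $1/\rho$. Hence for $x\in K$ and $|z-x|\le\rho(x)/2$,
\begin{equation}\label{e:V}
|V(x)|\le L^3,\qquad|V(z)-V(x)|\le L^3|z-x|/\rho(x).
\end{equation}
By Lemma \ref{L:green}(a), the $\mu$-integral of a term of $\Psi$ is at most $C(\log L)\,\mu(D(y,Ar))$. So (\ref{e:sum}) and Lemma \ref{L:green}(c) give
\begin{equation}\label{e:meanV}
\int V\,d\mu\le\log s+CL^{5/6}(\log L)^4\le-L+CL^{6/7}.
\end{equation}

\medskip
\noindent{\it Step 4. The continuous measure.} By the weighted equilibrium theorem \cite[Theorem I.1.3]{ST}, there are a positive measure $\sigma$ of mass $m$ on $K'$ and a constant $c_0$ such that $u=U^\sigma-c_0$ satisfies $u\le V$ on $K'$ and $u=V$ on $\supp\sigma$. There is no exceptional polar set, because $K'$ is non-thin at each of its points, and $u$ is continuous. The maximum principle off $K'$ and the minimum principle off $\supp\sigma$ give $|u-m\widetilde g|\le L^3$. So by (\ref{e:Kp}),
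\begin{equation}\label{e:u}
|u-mg|\le N/L\quad\text{in }\mathbb C.
\end{equation}
Since $\int U^\sigma d\mu=\int g\,d\sigma=0$, we have $-c_0=\int u\,d\mu\le\int V\,d\mu+N\mu(X)$. By (\ref{e:Kp}) and (\ref{e:meanV}),
\begin{equation}\label{e:pot}
U^\sigma\ge V+L-CL^{6/7}\quad\text{on }\supp\sigma .
\end{equation}

\par We need two bounds for the mass of $\sigma$:
\begin{align}
\sigma(D(x,3\rho(x)))&\ge cN,&&x\in K,\label{e:low}\\
\sigma(D(x,r))&\le CL^3N\,(r/\rho(x))^{1/4},&&x\in\supp\sigma,\ r\le\rho(x)/2.\label{e:up}
\end{align}
For (\ref{e:low}), take a smooth cutoff which equals $1$ on $D(x,2\rho(x))$ and is supported in $D(x,3\rho(x))$. Its integrals against $\sigma$ and $m\mu$ differ by $O(N/L)$, by (\ref{e:u}), and Lemma \ref{L:green}(b) applies.

\par For (\ref{e:up}), note that $u-u(x)\le2N$ on $D(x,\rho(x))$. Let $R_0=L^{-11}\rho(x)$ and $r\le R\le R_0$. By (\ref{e:rho}), a continuum in $K'$ joins $x$ to $\partial D(x,R)$ inside that disk. On it $u-u(x)\le R/R_0$ by (\ref{e:V}). Beurling's estimate gives $u-u(x)\le R/R_0+CN\sqrt{r/R}$ on $D(x,r)$. Taking $R=\sqrt{rR_0}$, we get $u-u(x)\le CN(r/R_0)^{1/4}$ there. The same bound is trivial for $R_0\le r\le\rho(x)$. Jensen's formula now yields (\ref{e:up}).

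\medskip
\noindent{\it Step 5. Rounding.} Moving mass within $\supp\sigma$ by distances at most $m^{-10}$, we replace $\sigma$ by a measure with finite support. We then modify it in three stages, none of which enlarges the support. Each time we use Lemma \ref{L:round}, we sort the classes by dyadic size and apply the lemma to each size separately, with $n=O(1)$.

\par{\it (a) Separating the atoms.} Let $\eta=H^{-5}$. Cover the atoms by disks $D(x_j,\eta\rho(x_j))$ centered at atoms, in such a way that each doubled disk meets $O(1)$ other doubled disks. Split the doubled disks into $O(1)$ families of disjoint disks. For each family in turn, use Lemma \ref{L:round} to move the whole mass of each disk to one of its atoms. Here a class is the set of atoms in a disk, $w_i$ is the mass of the disk, and the $p_i$ are the relative masses of the atoms.

\par Altogether mass moves by $O(\eta\rho)$. So by (\ref{e:up}) the mass of a disk never exceeds $CL^3N\eta^{1/4}\le1/2$. The resulting measure $\sigma_1$ has atoms of mass at most $1/2$, and distinct atoms $x,x'$ satisfy $|x-x'|\ge\eta\rho(x)/2$.

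\par{\it (b) Making the masses of the cells integers.} Let $y=y_W$. By (\ref{e:anchor}), the set $K\cap D(y,4\rho(y))$ meets $O(1)$ cells, all of side comparable to $\rho(y)$. By (\ref{e:low}) one of them has $\sigma_1$-mass at least $cN$. Call it the \emph{hub} $h(y)$.

\par Join $h(y_W)$ to $h(y_{W'})$ by an edge of size $\ell(W)$ whenever $W$ and $W'$ touch. Join the hubs of the selected squares to each other by edges of size $1$. The resulting graph is connected, because the squares covering one curve of $\{g=s\}$ are connected by touching. Take a spanning tree, rooted at a hub. Attach every other cell $S$ of positive mass as a leaf to $h(y_S)$, by an edge of size $\ell(S)$. The two ends of an edge of size $r$ form a set of diameter $O(r)$, and a disk of radius $r$ meets $O(1)$ such sets. In particular all degrees are $O(L)$.

\par Let $\lambda_S$ be the normalized restriction of $\sigma_1$ to $S$. For an edge from $S$ to its parent $S'$, let $p$ be the fractional part of the mass of the subtree rooted at $S$. Form a class from $\lambda_S$ and $\lambda_{S'}$, with the numbers $p$ and $1-p$ and with $w_i=1$. Round by Lemma \ref{L:round}, and add all the measures $(p'-p)(\lambda_S-\lambda_{S'})$ to $\sigma_1$. Now every subtree has integer mass, and hence so has every cell. On a hub the measure was multiplied by $1+O(L/N)$. Any other cell of mass $a$ now has mass $\lfloor a\rfloor$ or $\lfloor a\rfloor+1$, which is at most $\max(1,2a)$. So all atoms have masses in $[0,1]$.

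\par{\it (c) Rounding inside the cells.} Apply Lemma \ref{L:round} with the atoms of each cell as a class, their masses as the $p_i$, and $w_i=1$. We obtain $\nu=\sum_{i=1}^m\delta_{q_i}$ with distinct points $q_i\in\supp\sigma$.

\medskip
\noindent{\it Step 6. The error.} Fix $z=q_i$. Put $\delta=\eta\rho(z)/2$, $R_1=2\diam K$ and $\mathcal E(R)=|\int\chi_{z,R}\,d(\nu-\sigma)|$. Classes of a given size contribute nothing to $\mathcal E(R)$ unless one of them meets $D(z,R)$. In stage (a), a class with an atom in the cell $S$ has size comparable to $\eta\ell(S)$. Therefore, for $R\ge\delta$,
\begin{equation}\label{e:E}
\mathcal E(R)\le\frac1m+C\sum_r\min(1,r/R).
\end{equation}
Here the sum is over those dyadic $r$ for which $D(z,R)$ meets either a cell of side $r$ or a hub $h(y)$ with $(y,r)\in\mathcal A$. We claim that
\begin{equation}\label{e:err}
\int_\delta^{R_1}\mathcal E(R)\,\frac{dR}R\le CL^{6/7}+C(\log L)\,\Psi(z).
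\end{equation}

\par First let $\delta\le R\le L^{-16}\rho(z)$. The disk $D(z,R)$ meets $O(1)$ cells. So stages (a) and (c) contribute $O(1)$ to $\mathcal E(R)$, as do the cells other than hubs in stage (b). The hubs contribute at most $C(L/N)\,\sigma(D(z,CR))$, which is $O(1)$ by (\ref{e:up}). This range adds at most $C\log(1/\eta)\le C\sqrt L$ to the integral.

\par For $R\ge L^{-16}\rho(z)$ we use (\ref{e:E}). If $D(z,R)$ meets a cell of side $r\ge R$, then $r$ is comparable to $\rho(z)$. Such terms add $O(\log L)$ to the integral. Every other term corresponds to a pair $(y,r)\in\mathcal A$ for which $d_y=|z-y|+\rho(y)$ satisfies
$$d_y\le C_1\max(R,r)\quad\text{and}\quad d_y\le C_1L^{16}R .$$
Indeed, for a cell $S$ of side $r<R$ we take $y=y_S$ and get $d_y\le CR$. For a hub $h(y)$ we have $d_y\le R+C\rho(y)$, $\rho(y)\le Cr$ and $\rho(y)\le C(\rho(z)+R)$.

\par The terms with $r\le3C_1R/A$ have sum $O(1/A)$ for each $R$, so they add $O(L/A)=O(L^{6/7})$. For the remaining terms $d_y\le Ar/3$ and $d_y/(C_1L^{16})\le R\le Ar$. The logarithmic length of this interval is at most $C(\log L)\log(Ar/d_y)$. Summing over $\mathcal A$ proves (\ref{e:err}).

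\par Finally, there is a constant $c_1$ such that $\log|w-z|=c_1-\int_0^{R_1}\chi_{z,R}(w)\,dR/R$ for $w\in K$. Let $k(w)$ be the same expression with the integral taken from $\delta$. Then $k(w)\ge\log|w-z|$, with equality if $|w-z|\ge\delta$, and $k(z)=\log\delta+O(1)$. The other points $q_j$ are at distance at least $\delta$ from $z$. Hence by (\ref{e:err}),
$$\log|P'(z)|=\int k\,d\nu-k(z)\ge U^\sigma(z)-\log\rho(z)-C(\log L)\Psi(z)-CL^{6/7}.$$
By (\ref{e:pot}) and the definition of $V$, the right side is at least $L-CL^{6/7}$. This proves (\ref{e:main}).
\end{proof}

\par The factor $m$ in (\ref{e:main}) depends on connectedness: the constant $C$ cannot be taken independent of the number of components.

\begin{Example} Let $d(E)=1$ and $E_c=\{z:\,z^2-c\in E\}$, so that $d(E_c)=1$. As $c\to+\infty$, the set $E_c$ splits into two halves at distance $(2+o(1))\sqrt c$. Distances inside a half are those of $E$ divided by $(2+o(1))\sqrt c$. If $q\in E_c^{2k+1}$, then one half contains $j\ge k+1$ points, so
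$$\gamma(q)\le(1+o(1))\,\Gamma_j(E)\,(2\sqrt c)^{2k+2-2j}.$$
Thus $\limsup_{c\to\infty}\Gamma_{2k+1}(E_c)\le\Gamma_{k+1}(E)$. We start from $\Gamma_2(\Delta)=2$ and iterate. For each $m=2^n+1$ we obtain a set $K$ with $2^n$ components, $d(K)=1$ and $\Gamma_m(K)<3$.
\end{Example}

\section{Sets with smooth boundary}\label{S:smooth}

\par Let $K$ be the union of disjoint closed Jordan domains $K_1,\dots,K_p$ with boundaries of class $C^{2,\alpha}$, $0<\alpha<1$, and let $\Omega=\overline{\mathbb C}\setminus K$. To define $\Theta$ we dilate $K$ so that $d(K)=1$. On $\partial K$ we have $d\mu=\frac1{2\pi}|\nabla g|\,|dz|$, where $|\nabla g|$ is positive and of class $C^{1,\alpha}$.

\par For $w$ harmonic in $\Omega$ let $2\pi\Pi_j(w)$ be its flux across a curve surrounding only $K_j$. These fluxes have sum zero. It is classical that $\Pi=(\Pi_1,\dots,\Pi_{p-1})$ maps the span of the harmonic measures of the $K_j$ onto $\mathbb R^{p-1}$. Let $w_0$ be the harmonic function in $\Omega$ with boundary values $-\log|\nabla g|$. For $x\in\mathbb R^{p-1}$ define
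$$\log\Theta(x)=-w_0(\infty)-\min v(\infty),$$
where the minimum is over harmonic functions $v\ge0$ in $\Omega$ with $x+\Pi(w_0+v)\in\mathbb Z^{p-1}$.

\par A small change of $x$ can be compensated by adding to $v$ a small non-negative combination of harmonic measures. So $\Theta$ is positive, continuous and $\mathbb Z^{p-1}$-periodic. For $p\ge2$ it is not constant, since the minimum vanishes for only one class of $x$. For $p=1$ we have $w_0=-\log|\nabla g|-g$, so $\Theta=1$.

\begin{Theorem}\label{T:smooth} Let $K$ be as above and $\Theta_m=\Theta(m\mu(K_1),\dots,m\mu(K_{p-1}))$. Then $\Gamma_m\sim\Theta_m\,m\,d(K)^{m-1}$. If $F_{n+1}/F_n\to\kappa$, then
$$\varepsilon_m\sim\Theta_m\Lambda_m,\qquad t_m\sim\frac{I_0(|\kappa b_K|)}{\Theta_m\Lambda_m}\,.$$
\end{Theorem}

\begin{proof} By Corollary \ref{C:red} it suffices to treat $\Gamma_m$, with $d(K)=1$. Passing to a subsequence, assume that $(m\mu(K_j))_{j<p}\to x$ modulo $\mathbb Z^{p-1}$ and that $\Gamma_m/m\to\lambda\in[0,\infty]$. We must show that $\lambda=\Theta(x)$.

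\par Fix $\epsilon>0$. The extremal $v$ for $x$ is the Poisson integral of a positive measure. So it is a locally uniform limit of non-negative harmonic functions continuous on $\overline\Omega$. Add $w_0$ to one of these, smooth the boundary values, correct the fluxes by harmonic measures, and subtract the value at $\infty$. For large $m$ this gives harmonic functions $w_m$, converging in $C^{2,\alpha}(\overline\Omega)$ to some $w$, such that
$$w_m(\infty)=0,\qquad m_j:=m\mu(K_j)+\Pi_j(w_m)\in\mathbb Z,\qquad w_m\ge w_0+\log\Theta(x)-\epsilon .$$

\par{\it Lower bound.} Extend $w_m$ harmonically into $K$. Then $mg+w_m=U^\sigma$ for a measure $\sigma$ on $\partial K$ with density $\frac1{2\pi}(m|\nabla g|+O(1))$, where the error is bounded in $C^{1,\alpha}$. Also $\sigma(K_j)=m_j$. Parametrize $\partial K_j$ by $z_j(\theta)$ so that $d\sigma=m_j\,d\theta/2\pi$. These parametrizations are bounded in $C^{2,\alpha}$, and $|z_j'|=m_j/(m|\nabla g|+O(1))$. We take the $m$ nodes $z_j(2\pi k/m_j)$.

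\par Let $z=z_j(\theta_0)$ be a node. The periodic functions
$$\log\Big|\frac{z-z_j(\theta)}{e^{i\theta_0}-e^{i\theta}}\Big|\quad\text{and}\quad\log|z-z_l(\theta)|,\ \ l\ne j,$$
are bounded in $C^{1,\alpha}$. So their sums over the nodes differ from their $\sigma$-integrals by $O(m^{-\alpha})$. The product of the distances from one $m_j$-th root of unity to the others is $m_j$. Hence, uniformly in $z$,
$$\log|P'(z)|=U^\sigma(z)+\log\frac{m_j}{|z_j'(\theta_0)|}+o(1)=\log m+w_m(z)-w_0(z)+o(1).$$
As $\epsilon$ is arbitrary, $\lambda\ge\Theta(x)$.

\par{\it Upper bound.} We use Cauchy integrals of the kind introduced in \cite{W}. Since the $m_j$ are integers, there is a holomorphic function $\Phi_m=z^m(1+O(1/z))$ in $\mathbb C\setminus K$ with $|\Phi_m|=e^{mg+w_m}$. Let $G$ be rational with no poles on $\partial K$. Let $\mathcal C\subset\Omega$ be a contour around $K$ with no poles of $G$ on it or between it and $K$. Put
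$$G_m(z)=\frac1{2\pi i}\int_{\mathcal C}\frac{\Phi_m(\zeta)G(\zeta)}{\zeta-z}\,d\zeta,\qquad z\in K.$$

\par We claim that $G_m-\Phi_mG\to0$ uniformly on $\partial K$. Parametrize $\partial K_j$ by an angle $\theta$ proportional to $\mu$. There $\Phi_mG=e^{im_j\theta}k_m(\theta)$, with $k_m$ periodic and bounded in $C^2$. In this parameter the interior boundary value of the Cauchy integral over $\partial K$ is the Riesz projection on each curve plus an integral operator with a continuous kernel. Since $m_j\to\infty$, the projection changes $\Phi_mG$ by $o(1)$, and the integral operator sends it to $o(1)$. This proves the claim.

\par Now let $\gamma(q)=\Gamma_m$ and $h_m=\Phi_m/P$. This function has no zeros in $\Omega$, and $h_m(\infty)=1$. By partial fractions,
$$\frac1{2\pi i}\int_{\mathcal C}h_mG\,d\zeta=\sum_{i=1}^m\frac{G_m(q_i)}{P'(q_i)}\,.$$
For $G(\zeta)=1/(\zeta-z)$ with $z\in\Omega$, the left side is $1-h_m(z)$. The right side is bounded locally uniformly in $z$, because $\Gamma_m\ge cm$. So along a subsequence $h_m\to h$, where $h(\infty)=1$ and $h$ has no zeros by Hurwitz's theorem.

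\par On $K$, the function $|G_m|$ is at most the harmonic extension of $|G|e^w$ plus $o(1)$. Also $\frac1m\sum\delta_{q_i}\to\mu$. Therefore
$$\Big|\int_{\mathcal C}hG\,d\zeta\Big|\le\frac1\lambda\int_{\partial K}|G|\,e^{w-w_0}\,|d\zeta| .$$
By the Hahn--Banach theorem there is a function $\psi$ on $\partial K$ with $|\psi|\le e^{w-w_0}/\lambda$ and $\int_{\mathcal C}hG\,d\zeta=\int_{\partial K}\psi G\,d\zeta$ for all $G$. The Cauchy integral of $\psi$ equals $1$ in the interior of $K$ and $1-h$ in $\Omega$. Hence $\lambda<\infty$, and $h$ belongs to the Hardy space $H^2(\Omega)$, with boundary values $\psi$. It follows that
$$v=w-w_0-\log\lambda-\log|h|\ge0\quad\text{in }\Omega .$$
Both $x+\Pi(w)$ and $\Pi(\log|h|)$ lie in $\mathbb Z^{p-1}$, so $v$ is admissible in the definition of $\Theta(x)$. Thus $\log\Theta(x)\ge-w_0(\infty)-v(\infty)=\log\lambda$.
\end{proof}

\end{document}
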